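# Many neighborly spheres, with and without central symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge 3$ we construct $2^{\Omega(n^{\lceil d/2\rceil})}$ neighborly $d$-spheres with $n$ vertices, and as many cs-neighborly centrally symmetric $d$-spheres with $2n$ vertices. The exponent has the same order as in the best lower bound for all simplicial spheres, and it is optimal up to a factor $\log n$. This solves two problems of Novik and Zheng. For shellable neighborly spheres we determine the order of the exponent exactly. We also convert every triangulated closed connected 3-manifold with $n$ vertices into a neighborly one with $24n$ vertices. This proves Kalai's conjecture on the number of neighborly 3-spheres up to a constant rescaling of $n$.

## 1. Introduction

A simplicial $d$-sphere is *neighborly* if every $\lceil d/2\rceil$ of its vertices form a face. A sphere on $\{\pm1,\dots,\pm n\}$ is *centrally symmetric* (cs) if it is invariant under $v\mapsto -v$ and has no edge $\{v,-v\}$. It is *cs-neighborly* if moreover every $\lceil d/2\rceil$ vertices containing no antipodal pair form a face. These spheres maximize all face numbers among spheres and among cs spheres, respectively.

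Let $s(d,n)$ and $\operatorname{sn}(d,n)$ count the $d$-spheres and the neighborly $d$-spheres on $n$ labeled vertices. Let $\operatorname{ncs}(d,n)$ count the cs-neighborly $d$-spheres on $\{\pm1,\dots,\pm n\}$. The dimension $d\ge3$ is fixed, and logarithms are to base 2.

### Previous results

Work of Kalai [K], Pfeifle–Ziegler [PZ] and Nevo–Santos–Wilson [NSW] gives
$$\Omega(n^{\lceil d/2\rceil})\le \log s(d,n)\le O(n^{\lceil d/2\rceil}\log n).\tag{1}$$
Kalai [K, §6.3] conjectured that $\log \operatorname{sn}(d,n)/\log s(d,n)\to1$. In odd dimensions, however, the known constructions of neighborly spheres fall far short of (1):

| | best previous lower bound | this paper |
|---|---|---|
| $\operatorname{sn}(3,n)$ | $2^{\Omega(n\log n)}$ (Shemer [S], Padrol [P]) | $2^{\Omega(n^2)}$ |
| $\operatorname{sn}(2k-1,n)$, $k\ge3$ | $2^{\Omega(n^{k-1})}$ (Novik–Zheng [NZ3]) | $2^{\Omega(n^k)}$ |
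| types of cs-neighborly 3-spheres | $\Omega(2^n)$ [NZ2] | $2^{\Omega(n^2)}$ |
| types of cs-neighborly $(2k-1)$-spheres, $k\ge3$ | two [NZ1, NZ2] | $2^{\Omega(n^k)}$ |

In even dimensions, $\operatorname{sn}(2k,n)\ge 2^{\Omega(n^k)}$ is known [NZ3], and those spheres are shellable [G]. Novik and Zheng asked whether $2^{\Omega(n^{\lceil d/2\rceil})}$ can be reached by neighborly spheres in all dimensions [NZ4, Problem 4.2]. They asked the same for cs-neighborly spheres ([NZ2, Problem 9.2], [NZ4, Problem 5.3]).

### New results

We answer both questions affirmatively. Put
$$c_k=\frac1{(k+1)!}\Big(\frac{k+1}{k+2}\Big)^k .$$

**Theorem A.** *Let $d\ge3$ and $k=\lceil d/2\rceil$. There are at least $2^{c_kn^k-O(n^{k-1})}$ shellable neighborly $d$-spheres on $n$ labeled vertices. Consequently the number of shellable neighborly $d$-spheres is $2^{\Theta(n^k)}$.*

**Theorem B.** *Let $d\ge3$ and $k=\lceil d/2\rceil$. Then $\log\operatorname{ncs}(d,n)\ge c_k(n/2)^k-O(n^{k-1})$.*

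All our spheres are PL. Passing to combinatorial types costs only $O(n\log n)$ in the exponent. For $k\ge3$, the constant $c_k$ exceeds the constant $2/(3k^{k+1})$ obtained in [NSW] for unrestricted $(2k-1)$-spheres.

In dimension three we can compare neighborly spheres with all spheres without knowing where the truth lies in (1). Call a triangulated 3-manifold neighborly if its graph is complete.

**Theorem C.** *If a closed connected 3-manifold has a triangulation with $n$ vertices, then it has a neighborly triangulation with $24n$ vertices. Moreover,*
$$\log \operatorname{sn}(3,24n)\ge \log s(3,n)-O(n\log n),$$
$$\log \operatorname{ncs}(3,48n)\ge \log s(3,n)-O(n\log n).$$
*In particular, $\limsup_{n\to\infty}\log\operatorname{sn}(3,n)/\log s(3,n)\ge 1/576$.*

The existence of some neighborly triangulation of every closed connected 3-manifold is due to Walkup [W].

We do not prove that Kalai's ratio tends to 1. Any improvement in the order of the exponent in Theorem B, or for $\operatorname{sn}(d,n)$, would give superexponentially many spheres in terms of the number of facets. Whether so many exist is a well-known open problem [NZ4, Problem 3.3].

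### Method

We remove a large family of $k$-vertex faces from a ball in the boundary of a cyclic $2k$-polytope. We put most of them back in batches, which we call *pages*. Each page occupies its own small ball, a *slot*. Each of the $\Omega(n^k)$ faces still missing can then be restored by a bistellar move, almost always in either of two slots, and these choices are independent.

Grouping faces by the sum of their labels and then making independent bistellar choices is the idea of [NSW]. They noticed that narrow bands give two cells the same missing edge. This is an obstacle in their construction, and it is the source of the choices in ours. We also use the description of triangulations of cyclic polytopes by non-interlacing sets [OT]. The idea of modifying a cyclic ball inside a cs sphere comes from [NZ2, §9].

## 2. Preliminaries

In joins, a set $F$ stands for the simplex on $F$, and $\partial F$ for its boundary. We write $D\setminus v$ for the complex of faces of $D$ avoiding $v$. Standard facts on polytopes and triangulations can be found in [DRS, Z].

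**Lemma 2.1 (replacement).** *Let $M$ be a PL $d$-manifold, possibly with boundary, and let $B\subseteq M$ be a PL $d$-ball. Let $B'$ be a PL $d$-ball with $\partial B'=\partial B$ and $B'\cap M\subseteq B$. Deleting the interior faces of $B$ and adding $B'$ gives a simplicial complex PL homeomorphic to $M$, with the same boundary.*

*Proof.* A face of $M$ containing an interior face of $B$ is itself interior to $B$. So the remaining faces form a subcomplex, and this subcomplex meets $B'$ exactly in $\partial B$. The identity of $\partial B$ extends to a PL homeomorphism $B\to B'$. ∎

The condition $B'\cap M\subseteq B$ is automatic if $B$ is an induced subcomplex and $B'$ uses only vertices of $B$. Another special case is a *bistellar move*: if $\sigma$ is a nonface, replace a $d$-ball $\tau*\partial\sigma$ by $\partial\tau*\sigma$. The facets of $\tau*\partial\sigma$ form the *support* of the move.

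**Wedges.** Let $v$ be a vertex of $D$, and let $z,z'$ be new vertices. The *wedge*, or one-point suspension, is
$$W(D)=\{F\cup A: F\in D\setminus v,\ A\subsetneq\{z,z'\}\}\ \cup\ \{F\cup\{z,z'\}:F\in\operatorname{lk}_D(v)\}.$$
If we rename $v$ as $z$, then
$$W(D)=z*(D\setminus v)\ \cup\ z'*D.\tag{2}$$
The same holds with $z$ and $z'$ exchanged. Stellar subdivision of the edge $zz'$ turns $W(D)$ into the suspension of $D$. Hence the wedge of a PL sphere is a PL sphere. If $D$ is a PL ball and $v\in\partial D$, then $W(D)$ is a PL ball with boundary $W(\partial D)$.

**Cyclic balls.** A *domino* in a linearly ordered set $U$ is a pair of consecutive elements. For $|U|\ge2j$, let $B_j(U)$ be the complex whose facets are the unions of $j$ disjoint dominoes, with $B_0(U)=\{\emptyset\}$.

By Gale's evenness condition, for $j\ge1$ this is the standard lower triangulation of the cyclic $(2j-1)$-polytope on $U$. It is therefore a PL ball. A boundary facet consists of the first or last element of $U$ together with $j-1$ disjoint dominoes on the other elements.

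**Lemma 2.2.** *Let $I\subseteq U$ be an interval with $|I|\ge2j$.*

1. *Every set covered by $j$ dominoes, not necessarily disjoint, is a face of $B_j(U)$. In particular, every $j$-set is a face, and $B_j(I)$ is an induced subcomplex.*
2. *$B_j(U)$ has a shelling that begins with the facets of $B_j(I)$.*

*Proof.* (1) Use induction on $|U|$. The cases $j=0$ and $|U|=2j$ are trivial. If the set avoids the first element of $U$, delete that element. Otherwise delete the first domino and decrease $j$ by one.

(2) Start with an interval of size $2j$ in $I$. Enlarge it one element at a time, first to $I$ and then to $U$. Adding an element $u$ next to an end $u'$ of an interval $J$ adds the cone with apex $u$ over $u'*B_{j-1}(J\setminus u')$. This base is already present by (1), and it is shellable by induction on $j$. So the shelling extends. ∎

Fix $k\ge2$ and an ordered set $V$ of size $N\ge 2k+1$. A *filling* is a PL $(2k-1)$-ball $K$ with vertex set $V$ and $\partial K=\partial B_k(V)$. It is *neighborly* if every $k$-subset of $V$ is a face. Let $\varphi_k(N)$ be the number of neighborly fillings. For a filling $K$ and a new vertex $\infty$, let $\widehat K=K\cup(\infty*\partial K)$. This is a PL sphere.

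**Proposition 2.3.** *We have $\operatorname{sn}(2k-1,N+1)\ge\varphi_k(N)$. If $\lceil n/2\rceil=N$, then $\operatorname{ncs}(2k-1,n)\ge\varphi_k(N)$.*

*Proof.* The boundary of a filling contains all $(k-1)$-subsets of $V$. So $\widehat K$ is neighborly whenever $K$ is, which proves the first inequality.

For the second we use the sphere $\Lambda=\Lambda^{2k-1}_n$ of [NZ2], which is the link of $\{1,2\}$ in their sphere $\Delta^{2k+1}_{n+2}$. It has the following properties.

- It is a cs-neighborly PL $(2k-1)$-sphere on $\{\pm3,\dots,\pm(n+2)\}$ [NZ2, Theorem 4.2].
- If $3\le p_1<\dots<p_{2k}\le n+2$ and $p_{2i}-p_{2i-1}=2$ for all $i$, then $\{p_1,\dots,p_{2k}\}$ is a facet [NZ2, Lemma 3.5].
- Every facet is a union of $k$ pairs $\{p,p'\}$ with $\big||p|-|p'|\big|\le2$ [NZ2, Lemma 3.4].

Let $V$ be the set of positive odd vertices, so that $|V|=N$. The second property gives $B_k(V)\subseteq\Lambda$. The third property and Lemma 2.2 show that this subcomplex is induced.

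For a neighborly filling $K$, replace the vertex-disjoint balls $B_k(V)$ and $-B_k(V)$ by $K$ and $-K$. The result is a cs sphere with the same $k$-vertex faces as $\Lambda$. Its restriction to $V$ is $K$, so different fillings give different spheres. ∎

## 3. Pages

Let $m\ge2k+1$. Label the vertices of a cyclic $(2k-2)$-polytope $C$ by $\mathbb Z_m$, in the order $1,2,\dots,m-1,0$. Put $\Sigma=\partial C$. A *page* is a geometric triangulation of $C$ without new vertices. Every page is a PL ball with boundary $\Sigma$.

A *sparse set* is a $k$-subset of $\mathbb Z_m$ with no two cyclically consecutive elements. Two $k$-sets *interlace* if they are disjoint and alternate around the cycle. Both are then sparse.

The minimal Radon partitions of the vertices of $C$ are exactly the interlacing pairs. This has three standard consequences.

- The faces of $\Sigma$ are the sets containing no sparse set.
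- A complex on $\mathbb Z_m$ with no two interlacing faces is geometrically embedded in $C$.
- If $\alpha$ and $\sigma$ interlace, then $\alpha*\partial\sigma$ and $\partial\alpha*\sigma$ both triangulate $\operatorname{conv}(\alpha\cup\sigma)$.

An interlacing pair $(\alpha,\sigma)$ is a *flip* of a page $D$ if the star of $\alpha$ in $D$ is $\alpha*\partial\sigma$. Exchanging this star for $\partial\alpha*\sigma$ gives another page.

The *level* of a sparse set is $h(\alpha)=\sum_{a\in\alpha}a\in\mathbb Z_m$. Write $\alpha\pm1$ for the translates of $\alpha$. For $t\in\mathbb Z_m$, define
$$D_t=\{F\subseteq\mathbb Z_m:\text{ every sparse }\alpha\subseteq F\text{ has }h(\alpha)\in\{t,t+1,\dots,t+k-1\}\}.$$

**Lemma 3.1.** *$D_t$ is a page. For a sparse set $\alpha$:*

1. *if $h(\alpha)=t$, then $(\alpha,\alpha+1)$ is a flip of $D_t$;*
2. *if $h(\alpha)=t+k-1$, then $(\alpha,\alpha-1)$ is a flip of $D_t$.*

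*No face of $D_t$ contains two sparse sets of level $t$, or two of level $t+k-1$.*

*Proof.* Lift an interlacing pair to integers $a_1<b_1<\dots<a_k<b_k<a_1+m$. Then
$$k\le\sum_i(b_i-a_i)\le m-k.$$
So the two levels cannot lie among $k$ consecutive residues. Hence $D_t$ is geometrically embedded in $C$.

Next let $h(\alpha)=t$, and put $F_\alpha=\alpha\cup(\alpha+1)$. We compute the star of $\alpha$.

A sparse subset of $F_\alpha$ takes one element from each pair $\{a,a+1\}$ with $a\in\alpha$. If it takes $j$ right-hand elements, its level is $t+j$. Thus a subset of $F_\alpha$ belongs to $D_t$ exactly when it does not contain $\alpha+1$. Also, $\alpha$ is the only sparse subset of $F_\alpha$ of level $t$.

Suppose $v\notin F_\alpha$. In suitable integer lifts, $a+2\le v<a'$, where $a,a'$ are cyclically successive elements of $\alpha$. Sparseness gives $a'-a\le m-2(k-1)$, so $1\le a'-v\le m-2k$. Replacing $a'$ by $v$ therefore gives a sparse set whose level lies in $\{t+2k,\dots,t+m-1\}$. Hence $\alpha\cup\{v\}\notin D_t$.

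So the star of $\alpha$ is $\alpha*\partial(\alpha+1)$, and it contains no other sparse set of level $t$. The reflection $i\mapsto-i$ gives the corresponding statements for level $t+k-1$.

It remains to show that $D_t$ covers $C$. A face of $D_t$ that is not in $D_{t+1}$ contains a sparse set $\alpha$ of level $t$, and so lies in $F_\alpha$. The star of $\alpha+1$ in $D_{t+1}$ is $\partial\alpha*(\alpha+1)$, which covers $\operatorname{conv}F_\alpha$. Thus $D_{t+1}$ covers every point covered by $D_t$. Going around $\mathbb Z_m$, all the $D_t$ cover the same set, and this set contains every $\operatorname{conv}F_\alpha$.

By Gale's condition, the sets $F_\alpha$ are exactly the facets of the cyclic $2k$-polytope on $\mathbb Z_m$. The boundary of that polytope projects onto $C$. So the sets $\operatorname{conv}F_\alpha$ cover $C$. ∎

## 4. Slots

Put $P=\{1,\dots,m-1\}$. For $r\ge1$, let $V$ be the ordered set
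$$z_0<1<2<\dots<m-1<z_1<\dots<z_r .$$
It has $m+r$ elements. For $0\le j<r$, let $W_j$ denote the wedge at $0$ with new vertices $z_j,z_{j+1}$. The $j$-th *slot* is
$$S_j=\{z_j,z_{j+1}\}*B_{k-1}(P).$$

Gale's condition and Lemma 2.2 give $\Sigma\setminus0=B_{k-1}(P)$. We record three facts.

**(S1)** $S_j$ consists of the subsets of $P\cup\{z_j,z_{j+1}\}$ that contain no sparse subset of $P$.

**(S2)** $\partial S_j=W_j(\Sigma)=\partial W_j(D)$ for every page $D$. Indeed, $0*B_{k-1}(P)$ is a page, obtained by coning from the vertex $0$, and its wedge is $S_j$.

**(S3)** Every face of $S_j$ with at most $k$ vertices lies in $\partial S_j$. This follows from (S2), because $\Sigma$ contains $B_{k-1}(P)$ and all sets of size at most $k-1$.

We first construct a filling that contains all the slots. Let $P^+=\{z_0\}\cup P\cup\{z_1\}$. The boundary facets of $B_k(P^+)$ are of two kinds:

- one of $z_0,z_1$, together with $k-1$ disjoint dominoes of $P$;
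- both $z_0$ and $z_1$, one end of $P$, and $k-2$ disjoint dominoes on the rest of $P$.

These are exactly the facets of $W_0(\Sigma)$. So $\partial B_k(P^+)=\partial S_0$. Since $B_k(P^+)$ is induced in $B_k(V)$, we may replace it by $S_0$. This gives the filling
$$H=S_0\ \cup\ \bigcup_{j=1}^{r-1}\{z_j,z_{j+1}\}*B_{k-1}(V_{<z_j}).\tag{3}$$
It contains all the slots, and different slots share no facet. By (S1), the $k$-subsets of $V$ missing from $H$ are exactly the sparse subsets of $P$.

**Lemma 4.1.** *Assign pages $D^{(j)}$ to some of the slots $S_j$, so that no sparse subset of $P$ belongs to two of these pages. Replacing each of these slots by $W_j(D^{(j)})$ turns $H$ into a filling $K_0$. Its missing $k$-sets are exactly the sparse subsets of $P$ that belong to none of the pages.*

*Proof.* Make the replacements one at a time. By (S1), a face of $W_j(D^{(j)})$ outside $S_j$ contains a sparse subset of $P$ belonging to $D^{(j)}$. That set is absent from the current complex. Together with (S2), this shows that Lemma 2.1 applies. By (S3), no $k$-set is lost. The $k$-sets gained are the sparse subsets of $P$ in $D^{(j)}$. ∎

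Now let $(\alpha,\sigma)$ be a flip of $D^{(j)}$, where $\sigma\subseteq P$ is missing from $K_0$. By (2), the ball $W_j(D^{(j)})$ contains $\tau*\partial\sigma$ for each of the following choices of $\tau$:

- the *upper move*: $\tau=\alpha\cup\{z_{j+1}\}$, with $0$ read as $z_j$;
- the *lower move*: $\tau=\alpha\cup\{z_j\}$, with $0$ read as $z_{j+1}$.

Each choice gives a bistellar move that inserts $\sigma$.

**Lemma 4.2.**

1. *Any family of these moves with distinct sets $\sigma$ and disjoint supports can be performed together. The result is a filling that has gained exactly these $k$-sets and lost none.*
2. *An upper move and a lower move in the same slot have disjoint supports, unless both of their sets $\alpha$ contain $0$.*

*Proof.* A move removes only the facets in its support, and every face it adds contains its own $\sigma$. So the other moves remain available. Every removed face contains $\tau$, which has $k+1$ elements. This proves (1).

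For (2), suppose the set $\alpha$ of the lower move avoids $0$. Then the facets in its support avoid $z_{j+1}$, while those of every upper move contain $z_{j+1}$. The other case is symmetric. ∎

## 5. Many neighborly fillings

**Theorem 5.1.** $\log\varphi_k(N)\ge c_kN^k-O(N^{k-1})$.

*Proof.* Let $N$ be large, and put
$$q=\Big\lfloor\frac{N-1}{k+2}\Big\rfloor,\qquad m=(k+1)q,\qquad r=N-m\ge q+1 .$$
Assign the $q$ pages $D_t$ with $t\equiv1\pmod{k+1}$ to the slots $S_1,\dots,S_q$. Their ranges of levels partition the residues in $\mathbb Z_m$ that are not divisible by $k+1$. Lemma 4.1 gives a filling $K_0$ whose missing $k$-sets form the family
$$\mathcal M=\{\sigma\subseteq P\text{ sparse}: h(\sigma)\equiv0 \pmod{k+1}\}.$$

Let $\sigma\in\mathcal M$ have level $s$. Both $D_{s-k}$ and $D_{s+1}$ are among our pages. By Lemma 3.1, $(\sigma-1,\sigma)$ is a flip of $D_{s-k}$, and $(\sigma+1,\sigma)$ is a flip of $D_{s+1}$. We allow the following moves for $\sigma$:

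- the upper move of the first flip;
- the lower move of the second flip, provided that $m-1\notin\sigma$, that is, $0\notin\sigma+1$.

All allowed moves have pairwise disjoint supports. This is clear for moves in different slots. For two upper moves or two lower moves in one slot, it is the last statement of Lemma 3.1. For an upper and a lower move, it is Lemma 4.2(2).

Choose one allowed move for each $\sigma\in\mathcal M$, and perform all the chosen moves. By Lemma 4.2, the result is a neighborly filling. Different choices remove different sets of facets of $K_0$, so they give different fillings.

Exactly $m^k/(k+1)$ tuples in $\mathbb Z_m^k$ have sum divisible by $k+1$. All but $O(m^{k-1})$ of them list a sparse set avoiding $0$ and $m-1$. Hence the number of sets $\sigma$ with two allowed moves is
$$\frac{m^k}{(k+1)!}-O(m^{k-1})=c_kN^k-O(N^{k-1}).\qquad∎$$

**Proof of Theorem B.** For $d=2k-1$, combine Theorem 5.1 with Proposition 2.3. For $d=2k$, take suspensions. The suspension of a cs-neighborly $(2k-1)$-sphere is a cs-neighborly $2k$-sphere with one more antipodal pair. ∎

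## 6. Shellability and the proof of Theorem A

Recall that an order of the facets is a shelling if, at each step, the new faces are exactly the subsets of the new facet that contain some fixed face.

We use two theorems of Rambau [R] on triangulations of cyclic polytopes. For a page $D$ they say the following.

**(R1)** $D$ is shellable.

**(R2)** The facets of $D$ can be ordered to give a maximal chain in the higher Stasheff–Tamari order. That is, starting from the lower boundary of $C$, each facet $G$ is attached along exactly its own lower facets.

The lower facets of $G$ are obtained by deleting a vertex in an odd position. So the new faces in (R2) are those containing $o(G)$, the set of vertices of $G$ in odd positions.

Since $0$ is the last vertex and $|G|$ is odd, $0\in G$ implies $0\in o(G)$. Hence facets containing $0$ introduce only faces containing $0$. The faces of the lower boundary that avoid $0$ form $B_{k-1}(P)$. Omitting the facets containing $0$, we obtain:

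**(R3)** $D\setminus0$ is built from $B_{k-1}(P)$ by adding the facets $G$ of $D$ that avoid $0$, in an order in which the new faces of $G$ are those containing $o(G)$.

**Proposition 6.1.** *For every filling $K$ constructed in Theorem 5.1, the sphere $\widehat K$ is shellable.*

*Proof.* We first shell $\widehat H$. Start with $S_0$, and take the blocks of (3) in increasing order of $j$. Block $j$ is the cone with new apex $z_{j+1}$ over $z_j*B_{k-1}(V_{<z_j})$. This base is already present, because it lies in $\partial B_k(V_{\le z_j})$, the boundary of the ball built so far. By Lemma 2.2(2), we can extend the shelling through block $j$, beginning with the facets of $S_j$. Finish with $\infty*\partial H$, using a shelling of the polytope boundary $\partial H$.

In this shelling the facets of each slot are consecutive. For $j\ge1$, the slot $S_j$ meets the earlier facets in $z_j*B_{k-1}(P)$.

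The sphere $\widehat K$ arises by replacing some slots $S_j$, $j\ge1$, by balls $S'_j$ with the same boundaries. This does not change how a slot, or a facet outside the slots, meets what precedes it. So it suffices to build $S_j'$ from $z_j*B_{k-1}(P)$ by shelling steps.

Write $z=z_j$ and $z'=z_{j+1}$, and read $0$ as $z$. Let $D$ be the page assigned to this slot. Let $D^-$ be the page obtained from $D$ by the flips underlying the chosen lower moves, and define $D^+$ likewise for the upper moves. The lower flips do not involve $0$. By (2), the facets of $S'_j$ fall into the following four groups, which we add in order.

1. The sets $G\cup\{z\}$, where $G$ is a facet of $D^-$ avoiding $0$, in the order (R3). The minimal new face is $o(G)$. Afterwards $z*(D^-\setminus 0)$ is present, and it contains $D^-$.
2. The set $\alpha\cup\sigma$ for each chosen lower move. Here $\partial\alpha*\sigma\subseteq D^-$ is present and $\alpha$ is not, so the minimal new face is $\alpha$. Afterwards $D$ is present.
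3. The set $\alpha\cup\sigma$ for each chosen upper move. Here $\alpha*\partial\sigma\subseteq D$ is present and $\sigma$ is not, so the minimal new face is $\sigma$. Afterwards $D^+$ is present.
4. The facets of $z'*D^+$, in the order of a shelling of $D^+$ given by (R1). These are shelling steps because $z'$ is a new vertex. ∎

**Proof of Theorem A.** For $d=2k-1$, use the spheres $\widehat K$ with $N=n-1$.

For $d=2k$, take the wedges at $\infty$ of the spheres $\widehat K$ with $N=n-2$. These are distinct and neighborly. They are also shellable. In a shelling of $\widehat K$, replace each facet $F\ni\infty$ by $(F\setminus\infty)\cup\{z,z'\}$, and replace each other facet $F$ by $F\cup\{z\}$ followed by $F\cup\{z'\}$.

For the upper bound, Benedetti and Ziegler [BZ] proved that the number of types of shellable $d$-spheres with $f$ facets is at most exponential in $f$. By the Upper Bound Theorem $f=O(n^k)$, and labeling contributes a factor of at most $n!$. ∎

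## 7. Making any 3-manifold neighborly

In this section $k=2$. A page is then a triangulation of the $m$-gon, and a slot is the join of an edge with the path $1,2,\dots,m-1$. All triangulated 3-manifolds are PL.

Like Walkup [W], we use an edge whose link contains all the other vertices. We need to create one with only linearly many new vertices.

**Lemma 7.1.** *Let $T$ be a triangulated closed connected 3-manifold with $n$ vertices. There is a triangulation $T_1$ of the same manifold with $4n-10$ vertices and an edge $xy$ whose link passes through all the other vertices. The type of $T$ is determined by $T_1$ and a list of $O(n)$ of its vertices.*

*Proof.* Replace a tetrahedron $abcd$ of $T$ by the other eight tetrahedra of $\partial\{a,b,x\}*\partial\{c,d,y\}$, where $x,y$ are new. Let $\Gamma$ denote the link of $xy$, initially the 4-cycle on $a,b,c,d$. We maintain the following property:

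$(*)$ Every neighbor of $x$ or $y$ lies in $\Gamma\cup\{x,y\}$.

Suppose some vertex lies outside $\Gamma\cup\{x,y\}$. By connectivity and $(*)$, there is such a vertex $u$ adjacent to a vertex $v\in\Gamma$. Neither $xu$ nor $yu$ is an edge.

The graph of the 2-sphere $\operatorname{lk}(v)$ is 2-connected, so it has a cycle $Q$ through the edge $xy$ and the vertex $u$. This cycle consists of $xy$, a path $Q_x$ from $x$ to $u$, and a path $Q_y$ from $y$ to $u$. It cuts $\operatorname{lk}(v)$ into two discs $L_1,L_2$.

With new vertices $f,g$, form the disc
$$E=xyu\ \cup\ f*(Q_x\cup xu)\ \cup\ g*(Q_y\cup yu).$$
Its boundary is $Q$, and $E\cap\operatorname{lk}(v)=Q$. With new vertices $w_1,w_2$, replace the star of $v$ by the ball
$$w_1*(L_1\cup E)\ \cup\ w_2*(L_2\cup E).$$
Lemma 2.1 applies, since every interior face of this ball contains a new vertex or one of $xu$, $yu$. In $\Gamma$, the vertex $v$ has now been replaced by the path $w_1,u,w_2$.

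The triangle $w_1xu$ has link $\partial\{y,f\}$, and the triangle $w_2yu$ has link $\partial\{x,g\}$. Neither $yf$ nor $xg$ is an edge. Perform the two bistellar moves that insert these edges. The path in $\Gamma$ becomes $w_1,f,u,g,w_2$, so $(*)$ holds again. Finally, give $w_1$ the name $v$.

This step adds three vertices and reduces the number of vertices outside $\Gamma\cup\{x,y\}$ by one. After $n-4$ steps we obtain $T_1$, with $n+2+3(n-4)=4n-10$ vertices. Each step can be undone given the names of $x,y,u,f,g,w_1,w_2$. ∎

The next lemma provides fillings from which a prescribed graph is missing. In it, sums are taken in $\mathbb Z$.

**Lemma 7.2.** *Let $\ell\ge2$, $m=4\ell-2$ and $r\ge2\ell-1$. Let $X$ be any set of sparse pairs $\{a,b\}\subseteq P$ with $a+b\equiv2$ or $3\pmod4$. There is a filling $U_X$ that contains $S_0$ and whose nonedges are exactly the pairs in $X$.*

*Proof.* The sum of a sparse pair in $P$ lies between $4$ and $2m-4$. Let $t\in\{4,8,\dots,2m-4\}$. There are $2\ell-2$ such values.

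The pairs $a<b$ in $P$ with $a+b\in\{t,t+1\}$ are the endpoints of nested intervals of lengths $1,2,3,\dots$. They give a zigzag triangulation of the polygon on the largest of these intervals, which is
$$I_t=\begin{cases}[1,t]&\text{if } t<m,\\ [t-m+1,\,m-1]&\text{if } t\ge m.\end{cases}$$
Extend it to a page $E_t$ by joining $0$ to every vertex that is not in the interior of $I_t$. The sparse pairs of $P$ in $E_t$ are exactly those with sum $t$ or $t+1$.

Assign these pages to $S_1,\dots,S_{2\ell-2}$. By Lemma 4.1, the nonedges of the resulting filling are the sparse pairs $\sigma=\{a<b\}\subseteq P$ with sum congruent to $2$ or $3$ modulo $4$. We give a move inserting each of them.

- *Suppose $a+b=t+2$.* Then $E_t$ contains the quadrilateral $a-1,a,b-1,b$ with diagonal $\sigma-1$. For $a>1$ this follows from the sums. For $a=1$ it follows from $I_t=[1,b-1]$. Use the upper move of the flip $(\sigma-1,\sigma)$.
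- *Suppose $a+b=t-1$.* Then $E_t$ contains the quadrilateral $a,a+1,b,b+1$ with diagonal $\sigma+1$, where $m$ stands for $0$. For $b<m-1$ this follows from the sums. For $b=m-1$ it follows from $I_t=[a+1,m-1]$. Use the lower move of the flip $(\sigma+1,\sigma)$.

Two distinct diagonals with equal sums are disjoint, so they lie in no common triangle. Hence the upper moves in one slot have disjoint supports, and so do the lower moves.

An upper move involves $0$ only if $t\le m-2$, and a lower move involves $0$ only if $t\ge m+1$. By Lemma 4.2(2), all the supports are therefore disjoint. Now perform exactly the moves with $\sigma\notin X$. ∎

**Proof of Theorem C.** Given $T$, take $T_1$ from Lemma 7.1. The link of $xy$ has $\ell=4n-12$ vertices. Name them $1,5,9,\dots,4\ell-3$ in cyclic order, and rename $x,y$ as $z_0,z_1$. Put $m=4\ell-2$.

For each $a\in\{1,5,\dots,4\ell-7\}$, make three stellar subdivisions of tetrahedra:

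1. subdivide $\{z_0,z_1,a,a+4\}$ by a vertex $a+1$;
2. subdivide $\{z_0,z_1,a+1,a+4\}$ by a vertex $a+3$;
3. subdivide $\{z_0,z_1,a+1,a+3\}$ by a vertex $a+2$.

The resulting triangulation $T_2$ has vertex set $P\cup\{z_0,z_1\}$ and contains $S_0$.

Let $X$ be the set of sparse pairs of $P$ that are edges of $T_2$. Such a pair either consists of two vertices of $T_1$, or has the form $\{a+1,a+4\}$ or $\{a+1,a+3\}$. Its sum is then congruent to $2$, $3$ or $2$ modulo $4$, respectively. So Lemma 7.2 gives a filling $U_X$ on $N$ vertices for every
$$N\ge m+2\ell-1=24n-75 .$$

A common face of $T_2$ and $\widehat U_X$ contains no sparse pair of $P$. By (S1), $T_2\cap\widehat U_X=S_0$. Delete the interior faces of $S_0$ from both complexes and take the union. This is a connected sum of $T_2$ with a 3-sphere, so it triangulates the original manifold.

By (S3), no edge has been deleted. The pairs in $X$ are edges of $T_2$, and all other pairs are edges of $\widehat U_X$. So this triangulation is neighborly. Taking $N=24n-1$ proves the first assertion.

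Now let $T$ be a sphere. Then $T_2$ minus the interior of $S_0$ is a PL ball. Substituting it for $S_0$ in $U_X$ gives a neighborly filling $K(T)$.

This filling determines $T_2$, because the substituted ball is the side of the fixed 2-sphere $\partial S_0$ in $\widehat{K(T)}$ that does not contain $\infty$. Hence it determines $T_1$. By Lemma 7.1, at most $n^{O(n)}$ labeled spheres $T$ give the same filling. Therefore
$$\log\varphi_2(N)\ge\log s(3,n)-O(n\log n)\qquad\text{for all } N\ge24n-75 .$$
Both inequalities of the theorem now follow from Proposition 2.3.

Finally, suppose that $\log\operatorname{sn}(3,n)\le\gamma\log s(3,n)$ for all large $n$, with $\gamma<1/576$. By (1), $n\log n=o(\log s(3,n))$. So there is $\lambda>24^2$ such that $\log s(3,24n)\ge\lambda\log s(3,n)$ for all large $n$. Iterating gives $\log s(3,n)\ge n^{2+\varepsilon}$ along a subsequence, for some $\varepsilon>0$. This contradicts the upper bound in (1). ∎
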